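# The finite basis problem and the dimension hierarchy for tropical matrix semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $n\ge2$ the monoid of all $n\times n$ tropical matrices has no finite basis of semigroup identities. The same holds for upper triangular tropical matrices in every dimension $n\ge 2$ and for the plactic monoid of every finite rank $n\ge 2$. We also prove that full tropical matrix monoids of different dimensions always satisfy different identities. Both results use a new rank theorem: a sufficiently long product of matrices of tropical rank at most $r$ has factor rank at most $r$.

## 1. Introduction

Let $\mathbb T=\mathbb R\cup\{-\infty\}$. Let $M_n(\mathbb T)$ be the monoid of $n\times n$ matrices with product
$$(AB)(i,j)=\max_r\,\bigl(A(i,r)+B(r,j)\bigr),$$
and let $UT_n(\mathbb T)$ be its submonoid of upper triangular matrices. Write $\mathcal B=\langle a,b\mid ab=1\rangle$ for the bicyclic monoid and $\mathbb P_n$ for the plactic monoid of rank $n$.

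All identities and varieties are semigroup identities and varieties, and $\operatorname{var}S$ is the variety generated by $S$. A variety has *infinite axiomatic rank* if it cannot be defined by identities in a bounded number of variables. Such a variety has no finite basis.

### Previous results

The monoid $M_n(\mathbb T)$ satisfies a nontrivial identity. This was proved by Izhakian and Margolis [9] for $n=2$, by Shitov [17] for $n=3$, and by Izhakian and Merlet [10] for all $n$. Two basic questions about these identities have remained open.

**Is there a finite basis?** Shneerson [18] proved that $\mathcal B$ has none. Chen, Hu, Luo and O. Sapir [4] proved the same for $UT_2(\mathbb T)$, and Han, Zhang and Luo [7] for $UT_3(\mathbb T)$. These results also cover $\mathbb P_2$ and $\mathbb P_3$, which generate the same varieties as $UT_2(\mathbb T)$ and $UT_3(\mathbb T)$ [5, 13]. In August 2026, Hu, Luo and Volkov [8, Table 1] recorded the problem as open for $M_n(\mathbb T)$ for every $n\ge2$, and for upper triangular tropical matrices for every $n\ge4$.

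**Does each dimension give a new variety?** Aird [1] proved this for upper triangular matrices. For full matrices he proved $\operatorname{var}M_n(\mathbb T)\ne\operatorname{var}M_{n+1}(\mathbb T)$ when $n=3$ or $n+1$ is prime, and left the other cases open.

Jiao and Yue [11] recently answered analogous questions for certain max-plus matrix *semirings*. Their identities use matrix addition and do not settle the multiplicative problems.

### New results

We answer both questions in every dimension. A variety is *locally finite* if its finitely generated members are finite.

**Theorem A.** *Let $n\geq 2$, and let $\mathbf L$ be a locally finite variety, possibly trivial. Every variety $\mathbf V$ with*
$$\operatorname{var}\mathcal B\ \subseteq\ \mathbf V\ \subseteq\ \operatorname{var}M_n(\mathbb T)\vee\mathbf L$$
*has infinite axiomatic rank. In particular, $M_n(\mathbb T)$, $UT_n(\mathbb T)$ and $\mathbb P_n$ are nonfinitely based for every $n\ge2$.*

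**Theorem B.** *For every $n\ge1$, some identity of $M_n(\mathbb T)$ fails in the group of units of $M_{n+1}(\mathbb T)$. Hence*
$$\operatorname{var}M_1(\mathbb T)\subsetneq\operatorname{var}M_2(\mathbb T)\subsetneq\operatorname{var}M_3(\mathbb T)\subsetneq\cdots.$$

**Theorem C.** *For $1\le r<n$ there is an $N$ such that every product of $N$ matrices in $M_n(\mathbb T)$, each of tropical rank at most $r$, has factor rank at most $r$.*

The two ranks are defined in Section 2. Izhakian and Merlet [10] proved Theorem C for powers of a single matrix, with a much better bound on $N$ than ours. We need arbitrary products, because the identities used for Theorem A contain no squares.

### Method

Johnson and Kambites [12] related the multiplicative structure of tropical matrices to their column spaces. In dimension two they showed that the ideals are ordered by the size of the column space. They also showed that each subgroup is torsion-free abelian up to a permutation of two points.

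There is a similar picture in dimension $n$. Nonsingular products are controlled by a permutation and commuting weights, much as in the group of units $\mathbb R\wr S_n$. A long product of singular matrices has its column space inside a cone with $n-1$ generators, which allows induction on $n$.

The induction step adapts an argument of Shitov [17], developed in [10]. The treatment of the nonsingular case is modelled on constructions of identities for triangular matrices, such as Okniński's [14]. The use of pattern avoidance in finite basis problems goes back to M. Sapir [16]. We show that the whole induction can be carried out with words that avoid all doubled patterns in a prescribed number of variables.

## 2. Products of tropical matrices

Put $[n]=\{1,\dots,n\}$. Permutations act on the right.

A *path* for matrices $A_1,\dots,A_\ell$ is a map $\gamma:\{0,\dots,\ell\}\to[n]$. Its *weight* is $\sum_t A_t(\gamma(t-1),\gamma(t))$. Thus $(A_1\cdots A_\ell)(i,j)$ is the largest weight of a path from $i$ to $j$. A path is *optimal* if its weight is finite and maximal for its endpoints. Every section of an optimal path is optimal. A *jump* is a step $t$ with $\gamma(t-1)\neq\gamma(t)$.

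For $\pi\in S_n$ put $w_A(\pi)=\sum_iA(i,i\pi)$. The matrix $A$ is *nonsingular* if $\max_\pi w_A(\pi)$ is finite and is attained by exactly one permutation, denoted $\pi_A$. Otherwise $A$ is *singular*.

The *tropical rank* of a matrix is the largest size of a nonsingular square submatrix. For real matrices it equals the dimension of the column space [6]. A matrix $A\in M_n(\mathbb T)$ has *factor rank* at most $r$ if $A=LR$ with $L$ of size $n\times r$ and $R$ of size $r\times n$. Equivalently, its column space lies in a cone with $r$ generators.

The first lemma is essentially known (see [10] and its references).

**Lemma 1.** *If $A,B\in M_n(\mathbb T)$ and $AB$ is nonsingular, then $A$ and $B$ are nonsingular and $\pi_{AB}=\pi_A\pi_B$. Moreover, for each $i$, the only $r$ satisfying*
$$A(i,r)+B(r,i\pi_{AB})=(AB)(i,i\pi_{AB})$$
*is $r=i\pi_A$.*

*Proof.* Put $\pi=\pi_{AB}$. For each $i$ choose any solution $r=f(i)$. Suppose $f(i)=f(j)$ with $i\ne j$. Exchanging the images of $i$ and $j$ in $\pi$ then gives another permutation of weight at least $w_{AB}(\pi)$, which is impossible. So $f$ is a permutation.

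For all $\rho,\tau\in S_n$ we have $w_A(\rho)+w_B(\tau)\le w_{AB}(\rho\tau)$. Equality holds for $(\rho,\tau)=(f,f^{-1}\pi)$, with finite value $w_{AB}(\pi)$. Changing exactly one of these two permutations changes their product, and therefore strictly decreases the left side. Hence $A$ and $B$ are nonsingular, with $\pi_A=f$ and $\pi_B=f^{-1}\pi$. The last assertion follows because the choices $f(i)$ were arbitrary. ∎

In particular, a product with a singular factor is singular.

**Lemma 2.** *If $B_1\cdots B_\ell$ is nonsingular and $\pi_{B_t}=1$ for all $t$, then every optimal path for $B_1,\dots,B_\ell$ has at most $n-1$ jumps.*

*Proof.* Suppose an optimal path has $\gamma(r)=\gamma(t)=i$, and let $r<s<t$. Lemma 1, applied to $B_{r+1}\cdots B_s$ and $B_{s+1}\cdots B_t$, gives $\gamma(s)=i$. So the path never returns to a state it has left. ∎

**Proposition 3.** *Let $n\ge2$ and $N(n)=n\cdot n!\cdot n^{n^2}$. Every product of $N(n)$ singular matrices in $M_n(\mathbb T)$ has factor rank at most $n-1$.*

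*Proof.* Let $A=A_1\cdots A_N$ be such a product. Choose a family $\Gamma$ of optimal paths, one for each finite entry of $A$.

Call $(t,s)$ a *vacancy* if no $\gamma\in\Gamma$ has $\gamma(t)=s$. If $(t,s)$ is a vacancy, then for all $i,j$,
$$A(i,j)=\max_{r\ne s}\bigl[(A_1\cdots A_t)(i,r)+(A_{t+1}\cdots A_N)(r,j)\bigr],$$
which is the required factorisation. So assume there is no vacancy. We modify $\Gamma$ to create one.

*Step 1: a repeated configuration.* Put $J=n\cdot n!$. The tuple $(\gamma(t))_{\gamma\in\Gamma}$ takes at most $n^{n^2}$ values. It therefore takes the same value at some times $t_0<\dots<t_J$. The matrices
$$B_a=A_{t_{a-1}+1}\cdots A_{t_a}\qquad(1\le a\le J)$$
are singular by Lemma 1.

For each state $s$, some path of $\Gamma$ is at $s$ at time $t_0$, and hence at all the times $t_a$. Thus the numbers $\mu_a(s)=\sum_{b=1}^aB_b(s,s)$ are finite, with $\mu_0(s)=0$, and
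$$(B_1\cdots B_J)(s,s)=\mu_J(s).\tag{1}$$

*Step 2: a repeated cycle.* Define
$$E_a(i,j)=\mu_{a-1}(i)+B_a(i,j)-\mu_a(j).$$
The diagonal entries of $E_a$ are $0$. Its permutation weights differ from those of $B_a$ by a constant, so $E_a$ is singular. Hence some nonidentity permutation has nonnegative weight in $E_a$, and so does one of its cycles of length at least $2$.

There are fewer than $n!$ such cycles on $[n]$. So one cycle $(s_0,s_1,\dots,s_{p-1})$, with $2\le p\le n$, has nonnegative weight in $E_a$ for at least $n$ indices $a$. Choose $p$ of these indices, $a_1<\dots<a_p$.

*Step 3: rerouting.* Read the subscripts of the $s_r$ modulo $p$. For each $r$, let $\eta_r$ be the following path for $E_1,\dots,E_J$. It starts at $s_r$, moves from $s_{r+l-1}$ to $s_{r+l}$ at step $a_l$ for $l=1,\dots,p$, and has no other jumps. It ends at $s_r$.

At each step $a_l$, the $p$ paths together use every edge of the cycle exactly once. Their total weight is therefore nonnegative, so some $\eta_r$ has nonnegative weight. Put $s=s_r$. As a path for $B_1,\dots,B_J$, this $\eta_r$ has weight at least $\mu_J(s)$, so it is optimal by (1). Refine it to an optimal path $\eta$ for $A_{t_0+1},\dots,A_{t_J}$.

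In every $\gamma\in\Gamma$ with $\gamma(t_0)=s$, replace the section from $t_0$ to $t_J$ by $\eta$. These paths keep their endpoints and remain optimal. At time $t_{a_1}$ they are at $s_{r+1}\ne s$. Every other path has $\gamma(t_{a_1})=\gamma(t_0)\ne s$. Thus $(t_{a_1},s)$ is a vacancy. ∎

*Proof of Theorem C.* We use the standard fact that the tropical rank of a product of rectangular matrices is at most that of each factor [2].

We show by downward induction on $m$, for $r\le m\le n$, that there is an $N_m$ such that every product of $N_m$ matrices of tropical rank at most $r$ has factor rank at most $m$. Take $N_n=1$.

For $m>r$, put $N=N(m)$ and $N_{m-1}=(N+1)N_m+N$. Write a product of $N_{m-1}$ such matrices as $C_0A_1C_1\cdots A_NC_N$, where each $C_i$ has $N_m$ factors. By induction $C_i=L_iR_i$ with inner dimension $m$. The product equals
$$L_0\,(R_0A_1L_1)\cdots(R_{N-1}A_NL_N)\,R_N.$$
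The bracketed $m\times m$ matrices have tropical rank at most $r<m$, so they are singular. By Proposition 3 the product has factor rank at most $m-1$. ∎

## 3. Constructing identities

Fix two letters $x,y$, and call all other letters *auxiliary*. A *twin pair* is a pair $(U,V)$ of distinct words that become equal when every $y$ is replaced by $x$. For example, $(xzy,yzx)$ is a twin pair, and it is an identity of $M_1(\mathbb T)$.

A pair $(P,Q)$ is *$n$-admissible* if $\phi(P)=\phi(Q)$ for every evaluation $\phi$ in $M_n(\mathbb T)$ that makes both $\phi(P)$ and $\phi(Q)$ nonsingular.

### The nonsingular case

A *law of $S_n$* is a nonempty word, without inverses, that takes the value $1$ under every evaluation in $S_n$. A *block word* is a possibly empty word with a specified factorisation into laws of $S_n$, called its *blocks*. For block words, write $u\sim v$ if the blocks of $v$ are a rearrangement of those of $u$.

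**Proposition 4.** *Let $n\geq2$. Take block words $X_0\sim Y_0$, and block words $g_j\sim h_j$ and $g'_j\sim h'_j$ for $0\le j\le n-2$. Define*
$$
\begin{aligned}
X_{j+1}&=Y_j\,g'_j\,X_j\,g_j\;X_j\;h_j\,X_j\,h'_j\,Y_j,\\
Y_{j+1}&=Y_j\,g'_j\,X_j\,g_j\;Y_j\;h_j\,X_j\,h'_j\,Y_j.
\end{aligned}\tag{2}
$$
*Then $(X_{n-1},Y_{n-1})$ is $n$-admissible.*

*Proof.* Fix an evaluation $\phi$ in $M_n(\mathbb T)$. A *path over* a block word is a path for the sequence of matrices assigned to its blocks, with one step per block. Let $d_p(w)$ be the weight of the constant path at $p$ over $w$. Then $u\sim v$ implies $d_p(u)=d_p(v)$. Also $X_j\sim Y_j$ for all $j$.

**Claim.** For every path over $X_j$ with finite weight and at most $j$ jumps, there is a path over $Y_j$ with the same endpoints and at least the same weight. The same holds with $X_j$ and $Y_j$ exchanged.

For $j=0$ this follows from $X_0\sim Y_0$. Assume the claim for $j$, and drop the subscript $j$ on the right of (2). Consider a path over $X_{j+1}$ or $Y_{j+1}$ from $p$ to $q$, with finite weight $W$ and at most $j+1$ jumps.

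If its section over the central factor has at most $j$ jumps, apply the induction hypothesis to that section and keep the rest of the path.

Otherwise all its jumps lie in the central section. The path is then constant at $p$ over $Yg'Xg$ and constant at $q$ over $hXh'Y$. Hence $\delta=d_p-d_q$ is defined and finite on $X,Y,g,h,g',h'$, and
$$\delta(X)=\delta(Y),\qquad\delta(g)=\delta(h),\qquad\delta(g')=\delta(h').$$

- Suppose the path is over $X_{j+1}$. Move its central section to either of the two displayed copies of $X$ in $Y_{j+1}$, staying at $p$ before it and at $q$ after it. The two new paths have weights $W\pm(\delta(X)+\delta(g))$.
- Suppose the path is over $Y_{j+1}$. Move its central section in the same way to either of the two displayed copies of $Y$ in $X_{j+1}$. The two new paths have weights $W\pm(2\delta(X)+\delta(g)+\delta(g'))$.

In each case one of the two weights is at least $W$. This proves the claim.

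Now suppose $\phi(X_{n-1})$ and $\phi(Y_{n-1})$ are nonsingular. By Lemma 1, $\phi(z)$ is nonsingular for each letter $z$ that occurs. Moreover, the permutation attached to a block is its value under the evaluation $z\mapsto\pi_{\phi(z)}$. This value is $1$, because blocks are laws of $S_n$. By Lemma 2, all optimal paths over $X_{n-1}$ and $Y_{n-1}$ have at most $n-1$ jumps. The claim gives both entrywise inequalities between the two matrices. ∎

The words $X_j$ and $Y_j$ arise from $X_0$ and $Y_0$ by attaching a common prefix and a common suffix. In particular, they form a twin pair whenever $X_0$ and $Y_0$ do.

### Raising the dimension

Let $n\ge2$ and $N=N(n)$. Let $(U,V)$ and $(P,Q)$ be twin pairs with no auxiliary letter in common. Take new letters $s,t_1,\dots,t_{2N}$ and put
$$C=(t_1Pt_2Q)(t_3Pt_4Q)\cdots(t_{2N-1}Pt_{2N}Q).$$
Set $\theta(x)=sP$ and $\theta(y)=sQ$, and set $\theta(z)=z$ for each auxiliary letter $z$ of $U$. For a word $W=c_1\cdots c_\ell$ in these letters, define
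$$\widehat W=C\,\theta(c_1)\,C\,\theta(c_2)\cdots C\,\theta(c_\ell)\,C.\tag{3}$$
The words $sP$ and $sQ$ are distinct, have the same length, and become equal when $y$ is replaced by $x$. Hence $(\widehat U,\widehat V)$ is a twin pair.

**Proposition 5.** *If $U\approx V$ holds in $M_{n-1}(\mathbb T)$ and $(P,Q)$ is $n$-admissible, then $\widehat U\approx\widehat V$ holds in $M_n(\mathbb T)$.*

*Proof.* Let $\phi$ be an evaluation in $M_n(\mathbb T)$. If $\phi(P)$ and $\phi(Q)$ are both nonsingular, they are equal. Then $\phi(\theta(x))=\phi(\theta(y))$, and $\phi(\widehat U)=\phi(\widehat V)$ because $(U,V)$ is a twin pair.

Otherwise each of the $N$ brackets in $C$ evaluates to a singular matrix. By Proposition 3, $\phi(C)=LR$ with inner dimension $n-1$. Define an evaluation in $M_{n-1}(\mathbb T)$ by $\psi(c)=R\,\phi(\theta(c))\,L$. Then
$$\phi(\widehat U)=L\,\psi(U)\,R=L\,\psi(V)\,R=\phi(\widehat V).\qquad∎$$

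## 4. Identities that avoid doubled patterns

A nonempty word is *doubled* if every letter occurring in it occurs at least twice. A *factor* of a word is a contiguous subword. Substitutions send letters to nonempty words.

Fix $k\ge2$ throughout this section. A word is *$k$-thin*, or simply *thin*, if none of its factors has the form $\sigma(u)$, where $\sigma$ is a substitution and $u$ is a doubled word in at most $k$ distinct letters. Factors of thin words are thin. Words without repeated letters, including the empty word, are thin.

**Lemma 6 (insertion).** *Let $w=w_0a_1w_1\cdots a_\ell w_\ell$, where the letters $a_i$ do not occur in any $w_j$. If $a_1\cdots a_\ell$ and all the $w_j$ are thin, then $w$ is thin.*

*Proof.* Suppose $\sigma(u)$ is a factor of $w$, with $u$ doubled in at most $k$ letters. If $\sigma(u)$ contains no $a_i$, it is a factor of some $w_j$, a contradiction.

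Otherwise, delete all letters other than the $a_i$ from the images under $\sigma$. Delete from $u$ the letters whose images become empty. What remains of $u$ is doubled, and its image is a factor of $a_1\cdots a_\ell$, again a contradiction. ∎

The next lemma is classical [3, 19]. We include a counting proof in the style of Rosenfeld [15].

**Lemma 7.** *Over some finite alphabet there are arbitrarily long thin words.*

*Proof.* Every word of length $2^k$ in at most $k$ letters has a doubled factor. Indeed, if the word is not doubled, split it at a letter occurring once and apply induction on $k$ to the longer side. So in the definition of thinness it suffices to let $u$ range over the finite set $D$ of doubled words of length at most $2^k$ in $k$ fixed letters.

Take an alphabet of size $q=4|D|+4$, and let $c_\ell$ be the number of thin words of length $\ell$. Then $c_0=1$. We prove $c_{\ell+1}\ge(q/2)c_\ell$ by induction on $\ell$.

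The thin words of length $\ell$ have $qc_\ell$ one-letter extensions. An extension that is not thin has the form $w\sigma(u)$, with $w$ thin and $u\in D$. Fix $u$ and the lengths of the images of its distinct letters. Let $e$ be the sum of these lengths, and let $m=|\sigma(u)|\ge2e$. By induction, the number of such extensions is at most
$$q^e c_{\ell+1-m}\le q^e(2/q)^{m-1}c_\ell\le(q/2)(4/q)^e c_\ell.$$
Since $\sum_{i\ge1}(4/q)^i=1/|D|$, summing over the lengths gives at most $(q/2)c_\ell/|D|$ for each $u$. So at most $(q/2)c_\ell$ extensions are not thin. ∎

**Lemma 8.** *For every $n$ there is a nonempty thin word $\omega=a_1\cdots a_\ell$ in auxiliary letters such that*
$$\omega,\qquad\alpha=xa_1xa_2\cdots xa_\ell,\qquad\beta=ya_1ya_2\cdots ya_\ell$$
*are all laws of $S_n$.*

*Proof.* Take a sufficiently long thin word $b_1b_2\cdots$ over the $q$ letters of Lemma 7. There are only finitely many maps $S_n^{q+1}\to S_n$. So for some $i<j$ the words $xb_1\cdots xb_i$ and $xb_1\cdots xb_j$ define the same map. By cancellation, $\alpha=xb_{i+1}\cdots xb_j$ is a law. Renaming $x$ gives the law $\beta$, and setting $x=1$ gives the law $\omega=b_{i+1}\cdots b_j$. ∎

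A *copy* of $\omega$ is obtained by renaming its letters injectively. Copies of $\omega$ are again thin laws of $S_n$.

**Lemma 9.** *Let $\omega_1,\dots,\omega_{2k}$ be copies of $\omega$ on pairwise disjoint alphabets, and put*
$$g=\omega_1\omega_2\cdots\omega_{2k},\qquad h=\omega_2\omega_1\,\omega_4\omega_3\cdots\omega_{2k}\omega_{2k-1}.$$
*Then $g\sim h$, and $gh$ is thin.*

*Proof.* The first assertion is clear. The ordered pairs of indices of adjacent blocks in $gh$ have the forms
$$(i,i+1),\qquad(2k,2),\qquad(2i,2i-1),\qquad(2i-1,2i+2),$$
and no pair occurs twice. Hence a two-letter factor crossing a block boundary occurs only once in $gh$. Also, the positions of the two occurrences of any block differ by at least $2k-1\geq k+1$. So any $k+1$ consecutive blocks have pairwise disjoint alphabets.

Suppose $\sigma(u)$ is a factor of $gh$, with $u$ doubled in at most $k$ letters. The image of each letter of $u$ occurs at least twice, so none of these images crosses a block boundary. If $\sigma(u)$ met $k+1$ consecutive blocks, then $u$ would have at least $k+1$ distinct letters. So it meets at most $k$ blocks, and their alphabets are disjoint.

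It follows that all occurrences of a given letter of $u$ are mapped into the same block. The prefix of $u$ mapped into the first block met is therefore doubled. This contradicts the thinness of $\omega$. ∎

The *skeleton* $\overline W$ of a word $W$ is obtained by deleting $x$ and $y$. The two words of a twin pair have the same skeleton. Call a twin pair *thin* if its skeleton is thin and neither word has two adjacent letters from $\{x,y\}$. By Lemma 6, both words of a thin twin pair are thin.

**Lemma 10.** *For every $n\ge2$ there is a thin $n$-admissible twin pair.*

*Proof.* Take $\omega,\alpha,\beta$ from Lemma 8, and a copy $\omega'$ of $\omega$ on new letters. Put
$$X_0=\alpha\,\omega'\,\beta,\qquad Y_0=\beta\,\omega'\,\alpha,$$
each with three blocks. This is a twin pair with $X_0\sim Y_0$. Its skeleton $\omega\omega'\omega$ is thin by Lemma 6. Neither word has two adjacent letters from $\{x,y\}$, so the pair is thin.

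For each $j$, choose $(g_j,h_j)$ and $(g'_j,h'_j)$ as in Lemma 9, using new letters for each of these pairs. Define $X_{j+1},Y_{j+1}$ by (2). By Lemma 6, inserting $g_jh_j$ into $g'_jh'_j$ gives a thin word $g'_jg_jh_jh'_j$. By Lemma 6 again, if $\overline{X_j}$ is thin then so is
$$\overline{X_{j+1}}=\overline{X_j}\,g'_j\,\overline{X_j}\,g_j\,\overline{X_j}\,h_j\,\overline{X_j}\,h'_j\,\overline{X_j}.$$
The copies of $X_j$ and $Y_j$ in (2) are separated by auxiliary letters, so the adjacency condition is preserved too. Thus $(X_{n-1},Y_{n-1})$ is a thin twin pair. It is $n$-admissible by Proposition 4. ∎

**Proposition 11.** *For every $n\ge1$ there is a thin twin pair $(U,V)$ such that $U\approx V$ holds in $M_n(\mathbb T)$.*

*Proof.* For $n=1$ take $(xzy,yzx)$. For $n\ge2$, let $(U,V)$ be such a pair for $n-1$. Take $(P,Q)$ from Lemma 10, with new auxiliary letters. By Proposition 5, it suffices to show that $(\widehat U,\widehat V)$ is thin.

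Each copy of $P$ or $Q$ in the construction is immediately preceded by $s$ or by some $t_i$. So the adjacency condition holds.

By Lemma 6, the words
$$\overline C=t_1\overline P\,t_2\overline P\cdots t_{2N}\overline P\qquad\text{and}\qquad\overline P\,\overline C$$
are thin. Since $s$ occurs in neither, $\overline C\,s\,\overline P\,\overline C$ is thin too.

Write $U=w_0a_1w_1\cdots a_\ell w_\ell$, where $a_1\cdots a_\ell=\overline U$ and each $w_i$ is $x$, $y$ or empty. By (3), the skeleton of $\widehat U$ is $v_0a_1v_1\cdots a_\ell v_\ell$, where each $v_i$ is either $\overline C$ or $\overline C\,s\,\overline P\,\overline C$. The letters $a_i$ occur in no $v_j$. So this skeleton is thin by Lemma 6. ∎

**Corollary 12.** *For every $n$ and every locally finite variety $\mathbf L$, the variety $\operatorname{var}M_n(\mathbb T)\vee\mathbf L$ satisfies a nontrivial identity with both sides $k$-thin.*

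*Proof.* Take $(U,V)$ from Proposition 11. By Lemma 7, choose a thin word $b_1\cdots b_\ell$ over $q$ new letters, with $2^\ell$ greater than the order of the free semigroup of $\mathbf L$ on $q+2$ generators. Two of the $2^\ell$ words
$$c_1b_1\cdots c_\ell b_\ell,\qquad c_i\in\{x,y\},$$
form an identity of $\mathbf L$.

In this identity substitute $U$ for $x$ and $V$ for $y$. The result holds in $\mathbf L$, and it holds in $M_n(\mathbb T)$ because $U\approx V$ does. It is nontrivial because $U$ and $V$ are distinct words of equal length. Both sides are thin by Lemma 6. ∎

## 5. Proof of Theorem A

**Lemma 13.** *If $u$ has no doubled factor and $\mathcal B$ satisfies $u\approx v$, then $u$ and $v$ are the same word.*

*Proof.* Every element of $\mathcal B$ is uniquely of the form $b^ia^j$ with $i,j\ge0$. Let $p=b^ia^j$ and $q=b^la^m$. For all large $M$,
$$
\begin{aligned}
p\,a^Mq&=b^i\,a^{j+M-l+m},\\
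p\,b^Mq&=b^{i-j+M+l}\,a^m,\\
p\,b^Ma^Mq&=b^{i-j+M}\,a^{M-l+m}.
\end{aligned}
$$
These values determine $i$, $m$, $i-j$ and $m-l$. Thus the map $\xi\mapsto p\xi q$ on $\mathcal B$ determines both $p$ and $q$.

We argue by induction on $|u|$, allowing empty words. Sending one letter to $a$ and all the others to $1$ shows that each letter occurs equally often in $u$ and $v$. This settles the case where $u$ is empty.

If $u$ is nonempty, it is not doubled, so some letter $t$ occurs exactly once in $u$, and hence exactly once in $v$. Write $u=u_1tu_2$ and $v=v_1tv_2$. Fix the values of all other letters and let the value of $t$ range over $\mathcal B$. By the first paragraph, $\mathcal B$ satisfies $u_1\approx v_1$ and $u_2\approx v_2$. By induction, $u_1=v_1$ and $u_2=v_2$. ∎

*Proof of Theorem A.* Suppose $\mathbf V$ is defined by a set $\Sigma$ of identities, each in at most $k$ variables, where $k\geq 2$. By Corollary 12, $\mathbf V$ satisfies a nontrivial identity $U\approx V$ with $U$ being $k$-thin.

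By the completeness theorem of equational logic, $U$ can be transformed into $V$ by successive applications of identities from $\Sigma$. The first step that changes the word has the form
$$U=c\,\sigma(u)\,d\ \longrightarrow\ c\,\sigma(v)\,d.$$
Here $c,d$ are possibly empty words, $\sigma$ is a substitution, $u\ne v$, and $u\approx v$ or $v\approx u$ lies in $\Sigma$.

Since $U$ is $k$-thin, $u$ has no doubled factor. Since $\mathcal B\in\mathbf V$, Lemma 13 gives $u=v$, a contradiction. So $\mathbf V$ has infinite axiomatic rank.

It remains to check the named examples. The map
$$b^ia^j\longmapsto\begin{pmatrix}i-j&i+j\\-\infty&j-i\end{pmatrix}$$
is a semigroup embedding of $\mathcal B$ in $UT_2(\mathbb T)$ (see [5, 9]). Padding with entries $-\infty$ embeds $UT_2(\mathbb T)$ in $UT_n(\mathbb T)\subseteq M_n(\mathbb T)$. This covers both matrix monoids.

Johnson and Kambites [13] proved that $\mathbb P_n$ embeds in $UT_{2^n}(\mathbb T)$, and that every identity of $\mathbb P_n$ holds in $UT_n(\mathbb T)$. So for $n\ge2$,
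$$\operatorname{var}\mathcal B\subseteq\operatorname{var}\mathbb P_n\subseteq\operatorname{var}M_{2^n}(\mathbb T),$$
and the first part applies to $\operatorname{var}\mathbb P_n$. ∎

## 6. Proof of Theorem B

Padding with $-\infty$ embeds $M_n(\mathbb T)$ in $M_{n+1}(\mathbb T)$ as a semigroup, so it suffices to prove the first assertion. The units of $M_{n+1}(\mathbb T)$ are the matrices with exactly one finite entry in each row and column. They form the nonabelian group $\mathbb R\wr S_{n+1}$ (see [12]). For $n=1$ the identity $xy\approx yx$ therefore suffices. Fix $n\ge2$.

**Lemma 14.** *Some law $\lambda$ of $S_n$ is not a law of $S_{n+1}$.*

*Proof.* For $n=2,3$, take the $n!$-th power of a letter. It fails on an $(n+1)$-cycle.

Let $n\ge4$, and suppose every law of $S_n$ is a law of $S_{n+1}$. If $u\approx v$ holds in $S_n$, then $uv^{(n+1)!-1}$ is a law of $S_n$. It is then a law of $S_{n+1}$, so $u\approx v$ holds in $S_{n+1}$.

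Let $F$ be the finite group of maps $S_n^2\to S_n$ defined by words in two letters. Since $S_{n+1}$ has two generators, the previous paragraph shows that it is a quotient of $F$. But $F$ is a subgroup of a finite direct power of $S_n$, so its composition factors have order at most $n!$. This contradicts the fact that the alternating group of degree $n+1$ is simple of order greater than $n!$. ∎

Let $G$ be the group of units of $M_{n+1}(\mathbb T)$ modulo scalar matrices. Thus
$$G=K\rtimes S_{n+1},\qquad K=\mathbb R^{n+1}/\mathbb R(1,\dots,1).$$
We write $G$ multiplicatively. The normal subgroup $K$ is torsion-free. We need the following fact.

(†) *If $1\ne\kappa\in K$ and $1\ne\pi\in S_{n+1}$, then some conjugate of $\pi$ in $S_{n+1}$ does not commute with $\kappa$.*

To see this, represent $\kappa$ by a vector $v$, and choose $i,j$ with $v_i\ne v_j$. Some conjugate of $\pi$ sends $i$ to $j$. It changes $v$ and preserves the sum of its coordinates, so it changes the class of $v$ in $K$.

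Call a twin pair $(U,V)$ *separating* if, whenever $\xi,\eta\in G$ and $1\ne\xi\eta^{-1}\in K$, there is an evaluation $\phi$ in $G$ with
$$\phi(x)=\xi,\qquad\phi(y)=\eta,\qquad\phi(U)\ne\phi(V).$$
For such an evaluation we automatically have $\phi(U)\phi(V)^{-1}\in K$, because $x$ and $y$ have the same value in $G/K$.

It suffices to find a separating twin pair that is an identity of $M_n(\mathbb T)$. In the steps below, $\xi,\eta$ are as in the definition and $\kappa=\xi\eta^{-1}$.

**Step 1: $(xzy,yzx)$ is separating.** Send $z$ to $\eta^{-1}\pi$, with $\pi\in S_{n+1}$. The two values are $\kappa\pi\eta$ and $\pi\kappa\eta$. By (†) they differ for a suitable $\pi$.

**Step 2: for $2\le m\le n$ there is a separating $m$-admissible twin pair.** Put $e=n!$, and write the word $\lambda$ of Lemma 14 in auxiliary letters other than $z$. Define
$$X_0=(xz)^e\,\lambda\,(yz)^e,\qquad Y_0=(yz)^e\,\lambda\,(xz)^e.$$
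The three blocks are laws of $S_n$, hence of $S_m$, and $X_0\sim Y_0$.

Send $z$ to $\eta^{-1}$, and evaluate the letters of $\lambda$ in $S_{n+1}$. The values of $X_0$ and $Y_0$ are $\kappa^e\pi$ and $\pi\kappa^e$, where $\pi$ is the value of $\lambda$. The set of possible values $\pi$ is closed under conjugation and contains a nonidentity element. Also $\kappa^e\ne1$. By (†), the pair $(X_0,Y_0)$ is separating.

Apply Proposition 4 in dimension $m$, with all $g_j,h_j,g'_j,h'_j$ empty. The resulting twin pair is $m$-admissible. It arises from $(X_0,Y_0)$ by attaching a common prefix and suffix, so it is separating by cancellation in $G$.

**Step 3: if $(U,V)$ and $(P,Q)$ are separating, so is the pair $(\widehat U,\widehat V)$ given by (3).** Choose $\phi$ on the letters of $P$ and $Q$ so that $\phi(x)=\xi$, $\phi(y)=\eta$, and the values $p=\phi(P)$ and $q=\phi(Q)$ differ. Send $s$ and all the $t_i$ to $1$, and put $c=\phi(C)$.

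Then $1\ne(cp)(cq)^{-1}\in K$. So there is an evaluation $\psi$ with $\psi(x)=cp$, $\psi(y)=cq$ and $\psi(U)\ne\psi(V)$. The auxiliary letters $z$ of $U$ have not yet been given values under $\phi$. Put $\phi(z)=c^{-1}\psi(z)$ for each of them. By (3),
$$\phi(\widehat U)=\psi(U)\,c\ne\psi(V)\,c=\phi(\widehat V).$$

**Conclusion.** Start with the identity $xzy\approx yzx$ of $M_1(\mathbb T)$. Apply Proposition 5 successively in dimensions $m=2,\dots,n$, each time using the pair from Step 2 with new auxiliary letters. The result is an identity of $M_n(\mathbb T)$, and it is separating by Steps 1–3. It therefore fails in $G$, and hence in the group of units of $M_{n+1}(\mathbb T)$. ∎
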